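# Sharp constants in Rafi's distance formula for the Teichmüller metric

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rafi's formula estimates Teichmüller distance by the sum of the subsurface projections that exceed a threshold $k$, with unspecified constants. We determine how the optimal constants depend on $k$ and on the complexity $\xi$ of the surface. In one direction the optimal multiplicative constant has order exactly $\xi$. In the other it is $k^{\xi-1}\log k$, up to a factor $C^{\pm\xi}$ with $C$ absolute. The best previous bounds were exponential and factorial in $\xi$, respectively.

## 1. Introduction

Let $S$ be a connected oriented surface of genus $g$ with $p$ punctures, and assume $\xi=3g-3+p\ge1$. For markings or curves $\mu,\nu$, put
$$\Sigma_k(\mu,\nu)=\sum_Y[d_Y(\mu,\nu)]_k+\sum_c\log[d_c(\mu,\nu)]_k .$$
Here $Y$ runs over non-annular subsurfaces and $c$ over curves. We set $[x]_k=x$ for $x\ge k$, $[x]_k=0$ otherwise, and $\log0=0$.

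Rafi's theorem [R, Theorem 1.1] says that if $X,X'$ lie in the thick part of Teichmüller space and have short markings $\mu,\nu$, then
$$d_{\mathcal T}(X,X')\asymp\Sigma_k(\mu,\nu).$$
The threshold and the constants depend on $S$ in an unspecified way.

### Previous results

Durham [D] and Eskin–Masur–Rafi [EMR] built graph models for this formula, again with unspecified constants. Choi and Rafi [CR] showed that the same formula estimates $\log i(\mu,\nu)$. The best effective bounds I know are Watanabe's [W1, W2], which are stated in that form. For curves $\alpha,\beta$ and $k\ge28$,
$$\log_2 i(\alpha,\beta)\le V(\Sigma_k+1),\qquad \Sigma_k\le U\log_2 i(\alpha,\beta)+2,$$
where
$$V=\big(200^2\,|\chi(S)|\,(k+200\xi)\big)^{\xi+2},\qquad U=O(\xi4^\xi).$$
For the related Masur–Minsky formula for word length, Aougab, Taylor and Webb [ATW] bound the constants factorially from above and exponentially from below.

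### New results

Put
$$\kappa=k^{\xi-1}\log k .$$
There are **absolute** constants $C$ and $k_0\ge2C$ such that the following statements hold for every $S$ and every $k\ge k_0$.

**Theorem A.** Let $X,X'\in\mathcal T(S)$ have no closed geodesic shorter than $\epsilon\le1$. Let $\mu,\nu$ be markings of total length at most $L\ge1$ on $X,X'$ respectively, and put $E=\log(2\xi L/\epsilon)$. Then
$$\frac{\Sigma_k(\mu,\nu)}{C\xi}-CE\ \le\ d_{\mathcal T}(X,X')\ \le\ C^\xi\kappa\,\big(\Sigma_k(\mu,\nu)+k\big)+CE .$$
For Rafi's shortest markings one can take $E\le C(\xi+\log(1/\epsilon))$.

These bounds are sharp on every surface, and in every mapping class group orbit.

**Theorem B.** Let $X,\mu,E$ be as above. For a mapping class $f$, write $d(f)=d_{\mathcal T}(X,fX)$ and $\Sigma_k(f)=\Sigma_k(\mu,f\mu)$.

1. There are $f$ with $d(f)$ arbitrarily large and $d(f)\ge C^{-\xi}\kappa\,\Sigma_k(f)$.
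2. There is $f$ with $\Sigma_k(f)=0$ and $d(f)\ge C^{-\xi}\kappa k-CE$.
3. There are $f$ with $d(f)$ arbitrarily large and $\Sigma_k(f)\ge\xi\,d(f)/2$.

So for each fixed $k\ge k_0$, one optimal multiplicative constant grows exactly linearly in $\xi$ and the other grows exactly exponentially. For fixed $S$, the latter has order exactly $k^{\xi-1}\log k$. We do not determine the base of the exponential.

Theorem A comes from the following improvement of both of Watanabe's bounds.

**Theorem C.** If each of $\mu,\nu$ is a curve or a marking, then
$$\frac{\Sigma_k(\mu,\nu)}{C\xi}\le\log i(\mu,\nu)\le C^\xi\kappa\,\big(\Sigma_k(\mu,\nu)+k\big).$$

The same multiplicative constants hold in Rafi's formula for arbitrary points of $\mathcal T(S)$; see Corollary D in §5.

### Method

An induction over subsurfaces loses an additive constant at each of $\xi$ levels, which leads to factorial bounds. We instead run a single Rauzy induction. A counting lemma (Lemma 2) finds many consecutive positive transition matrices within exponentially many steps. Lemma 3 turns these into progress in one curve graph, with no loss depending on the topology.

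Lemma 2 uses the complete paths of Marmi–Moussa–Yoccoz [MMY]. Lemma 3 is in the spirit of the nesting argument of Masur–Minsky [MM1]. Section 4 combines Watanabe's ordering of subsurfaces [W2] with Rafi's count of overlapping intervals [R].

## 2. Conventions and standard facts

The letter $C$ denotes absolute constants, which may change from line to line. Curves are simple, essential and non-peripheral.

A *marking* consists of a pants decomposition $\alpha_1,\dots,\alpha_\xi$, called its base, and one transversal for each $\alpha_i$. The transversal crosses $\alpha_i$ minimally and misses the other base curves. Two curves of a marking meet at most four times. Intersection numbers of markings are summed over their curves.

A *domain* is an annulus about a curve, or a connected essential subsurface of complexity at least one. For an annulus $Y$, the symbol $\partial Y$ means its core. As in [R], $\mathcal C(Y)$ is the arc and curve graph, and $\pi_Y(\mu)$ is the set of essential lifts of $\mu$ to the $Y$-cover.

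We say that $\mu$ *cuts* $Y$ if $\pi_Y(\mu)\ne\emptyset$. We put $d_Y(\mu,\nu)=\operatorname{diam}(\pi_Y\mu\cup\pi_Y\nu)$ if both cut $Y$, and $d_Y(\mu,\nu)=0$ otherwise. Using curve graphs instead changes only $C$ and $k_0$ in our results. Two domains *overlap* if the boundary of each cuts the other. Otherwise they are nested or disjoint.

The following standard facts hold with an absolute integer $M\ge1$.

**(F1)** [H, MM2] If $Y$ is non-annular, vertices of $\mathcal C(Y)$ that meet $i$ times are at distance at most $M+M\log(1+i)$. For an annulus, the distance between distinct vertices is one plus their crossing number. Curves meeting at most four times have $d_Y\le M$ for all $Y$. In particular, markings and multicurves have projections of diameter at most $M$.

**(F2)** (Behrstock's inequality [B], with Leininger's uniform constant [Ma].) If $Y,Z$ overlap and the curve or marking $\mu$ cuts both, then $\min\{d_Y(\mu,\partial Z),d_Z(\mu,\partial Y)\}\le M$.

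**(F3)** Let the curves $\alpha,\beta$ cut a non-annular domain $Z$. There is a set of at most $M(d_Z(\alpha,\beta)+1)$ curves in $Z$ such that every non-annular $Y\subsetneq Z$ with $d_Y(\alpha,\beta)>M$ is disjoint from one of them.

This is the bounded geodesic image theorem [MM2] with Webb's uniform constant [We]. It is applied to a geodesic in the curve graph of $Z$ joining surgeries of $\alpha$ and $\beta$.

**(F4)** [MM2, §2.4] Let $\mu,\nu$ be curves or markings that cut $W$.

- If $W$ is an annulus with core $w$, then $d_W(\mu,T_w^n\mu)$ is within $M$ of $|n|$. Also $d_W(\mu,T_w^n\nu)\le M$ for some $n$.
- Suppose $f$ is supported on disjoint domains that are disjoint from $W$, and $W$ is not an annulus about one of their boundary curves. Then $d_W(\mu,f\mu)\le M$.

For annular $W$, the last statement holds because $f$ fixes a curve crossing $W$ and preserves signed twisting relative to that curve.

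## 3. The upper bound in Theorem C

It suffices to treat two intersecting curves $\alpha,\beta$. Indeed, $i(\mu,\nu)\le4\xi^2 i(\alpha,\beta)$ for some $\alpha\in\mu$ and $\beta\in\nu$, and $\Sigma_k(\alpha,\beta)\le\Sigma_k(\mu,\nu)$. By passing to the subsurface that they fill, we may assume that $\alpha,\beta$ fill $S$. In this section $d_Y$ means $d_Y(\alpha,\beta)$.

### 3.1 Rauzy induction

Realize $\alpha,\beta$ as geodesics in a complete finite-area hyperbolic metric. The dual cell structure tiles $S$ by $n_0=i(\alpha,\beta)$ unit squares, with the punctures at vertices. The vertical midlines of the squares form $\alpha$ and the horizontal midlines form $\beta$. Parametrize $\beta$ by $\mathbb R/n_0\mathbb Z$ so that $\alpha$ crosses it at the half-integers.

A *band system* over $b=(0,n)\subset\beta$ is a finite set of disjoint open Euclidean rectangles, called *bands*, with the following properties.

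- The bands are disjoint from $b$, and their closures cover $S$.
- Their horizontal sides, called *ends*, tile the upper side and the lower side of $b$.
- Each band $x$ has integer width $\lambda_x$ and integer height $h_x$.

Thus $\sum_x\lambda_x=n$, and $\alpha$ runs through $x$ in $\lambda_x$ vertical strands.

**The initial system.** Take $n=n_0$, and consider the graph formed by the horizontal edges of the squares. Its valences $v$ satisfy $\sum(v-2)=4g-4$, and $v\ge2$ away from the punctures.

Mark the punctures, the vertices with $v\ge3$, and the endpoints of the vertical edge through $0\in\beta$. This marks at most $p+(4g-4+p)+2$ vertices, including one in each component of the graph. Erasing the unmarked vertices leaves at most
$$(2g-2)+(4g-2+2p)=2\xi+2=:\Delta$$
edges. These edges are the horizontal midlines of the initial bands, which have height one.

**A move.** Consider the rightmost end on each side of $b$. If both belong to one band, that band closes up. Since $\alpha$ is connected, we then have $n=1$, and we stop.

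Otherwise the two ends belong to a *winner* $w$ and a *loser* $\ell$, with $\lambda_w\ge\lambda_\ell$. Shorten $b$ to $(0,n-\lambda_\ell)$. Cut from $w$ the full-height strip along the deleted segment, and attach this strip to $\ell$. The result is again a band system. This is Rauzy induction for linear involutions; compare [BL].

If $\lambda_w=\lambda_\ell$, the move is a *tie* and $w$ disappears. A tie divides $n$ by at most two. The ties separate the other moves into at most $\Delta$ *phases*. A *run* is a maximal sequence of consecutive moves in one phase with the same winner. Let $R$ be the total number of runs.

We regard the names of the bands as letters. Two properties follow directly from the definition of a move.

**(R1)** For times $s\le t$, each time-$t$ band $x$ is a concatenation of full-height strips of time-$s$ bands. We say that it *runs over* these bands. It always runs over the time-$s$ band $x$. If all winners between $s$ and $t$ lie in a set $A$, then bands in $A$ run only over bands in $A$.

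**(R2)** After a move that is not a tie, the winner's trimmed end is still rightmost on its side. So if a run with winner $x$ is followed in its phase by a run with winner $y$, then $x$ loses to $y$.

**Lemma 1.** For $k\ge3$,
$$\log i(\alpha,\beta)\le\Delta\log2+2R\log k+2\Delta\sum_c\log[d_c]_k .$$

*Proof.* Consider a run with winner $w$ that shortens $b$ from length $n$ to length $n'$, and put $\rho=n/n'$. If $\rho<k+2$, then $\log\rho\le2\log k$.

Suppose $\rho\ge k+2$. Only the width of $w$ changes during the run, so at its start $\lambda_w\ge n-n'>n/2$. Hence the ends of $w$ lie on opposite sides of $b$. They differ by a translation $\delta$ with $0<|\delta|\le n'$.

Close up a vertical segment of $w$ by a slanted segment crossing $b$. This gives a simple closed curve $c$ transverse to the horizontal foliation. By the Euler–Poincaré formula, such a curve forms no bigon with $\beta$. Therefore $i(c,\beta)=h_w$.

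The set $b\cup w$ lifts to the annular cover of $c$. There a lift of $\alpha$ meets a lift of $\beta$ at least $\lambda_w/|\delta|\ge\rho-1$ times. An inessential simple geodesic in this cover meets any other geodesic at most twice, so both lifts are essential. Hence $d_c\ge\rho-1\ge k$, and $\log\rho\le2\log[d_c]_k$.

Between two runs with the same winner $w$, that band loses, so its height strictly increases. Since $h_w=i(c,\beta)$, a given curve $c$ arises at most once for each letter. Now sum $\log\rho$ over all runs and add the contribution of the ties. ∎

### 3.2 Finding positive intervals

An *interval* $I$ is a sequence of consecutive runs in one phase. Write $|I|$ for its number of runs and $A(I)$ for its set of winners, which we call its *alphabet*.

Write $x\succ_I y$ if the band $x$ at the end of $I$ runs over the band $y$ at the start of $I$. This relation is reflexive, and it composes when intervals are concatenated. By (R2), $x\succ_I y$ whenever $I$ contains consecutive runs with winners $x,y$, in that order.

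Call $I$ *positive* if $|A(I)|\ge2$ and $x\succ_I y$ for all $x,y\in A(I)$. A *$q$-block* is a concatenation of $q$ positive intervals with the same alphabet.

**Lemma 2.** For $q\ge2$, every interval with at least $(10q)^\Delta$ runs contains a $q$-block.

*Proof.* Let $\operatorname{rk}(I)$ be the largest $m$ for which there are $m$-element sets $P,Q\subset A(I)$ with $x\succ_Iy$ for all $x\in P$ and $y\in Q$. Rank does not decrease when $I$ is enlarged. Only the empty interval has rank zero.

For $0\le m\le a$, let $\Phi(a,m)$ be the maximum of $|I|+1$ over intervals that contain no $q$-block and satisfy $|A(I)|\le a$ and $\operatorname{rk}(I)\le m$. We prove
$$\Phi(a,m)\le10^aq^m\tag{1}$$
by induction on $a$, and for fixed $a$ by induction on $m$. The cases $m=0$ and $a=m=1$ are clear. By induction we may assume $|A(I)|=a\ge2$.

*Case $1\le m<a$.* Call a subinterval *complete* if its alphabet is $A(I)$. Successively cut off shortest complete initial pieces. This gives $I=J_1\cdots J_rJ_{r+1}$, where $J_{r+1}$ is incomplete and possibly empty. For $i\le r$, let $J_i^-$ be $J_i$ without its last run, and put $J_{r+1}^-=J_{r+1}$. Each $J_i^-$ has at most $a-1$ letters, and
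$$|I|+1=\sum_{i=1}^{r+1}(|J_i^-|+1).\tag{2}$$

Fix any proper nonempty subset of $A(I)$. Within two consecutive complete pieces, the sequence of winners both enters and leaves this subset.

Now let $P,Q$ witness the rank of a nonempty union of consecutive pieces. They are proper subsets of $A(I)$, since $m<a$. Appending two complete pieces supplies a relation $x\succ y$ with $x\notin P$ and $y\in P$, so we can add $x$ to $P$. Prepending two complete pieces supplies a relation $x\succ y$ with $x\in Q$ and $y\notin Q$, so we can add $y$ to $Q$.

Consequently, if $J_i$ has at least $2j$ complete pieces on each side, then $\operatorname{rk}(J_i^-)\le m-j$. For each $i$ take the largest such $j$. Each value of $j$ occurs for at most five indices $i$. By (2),
$$|I|+1\le5\sum_{j=0}^m\Phi(a-1,m-j)\le5\cdot10^{a-1}q^m\sum_{j\ge0}q^{-j}\le10^aq^m .$$

*Case $m=a$.* Successively cut off shortest initial pieces that are positive with alphabet $A(I)$. There are at most $q-1$ of them. Each has rank at most $a-1$ once its last run is removed, and so does the remainder. As in (2),
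$$|I|+1\le q\,\Phi(a,a-1)\le10^aq^a .$$

This proves (1). Taking $a=m=\Delta$ proves the lemma. ∎

### 3.3 Positive intervals force progress

A *round* is an $8$-block. Consider a round with alphabet $A$ and division times $s_0<\dots<s_8$. For a time $s$ in the round, let $N_s$ be the union of $b$ and the bands in $A$ at time $s$. It is homotopy equivalent to a rose.

For $s\le t$ we have $N_t\subset N_s$. This inclusion is a homotopy equivalence, since each move either slides one petal over another or leaves the rose unchanged. So the image $H$ of $\pi_1N_s$ in $\pi_1S$ does not depend on $s$.

The group $H$ is the fundamental group of a subsurface $Y$, obtained by thickening the rose and filling in complementary discs and once-punctured discs. We call $Y$ the *support* of the round. All rounds that make up a given block have the same support.

**Lemma 3.** The support of a round is a non-annular domain. If $r\ge2$ pairwise disjoint rounds have support $Y$, then $d_Y\ge r-4$.

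The rounds may have different alphabets and may lie in different phases.

*Proof.* **Step 1: $Y$ has complexity at least one, and $\beta$ cuts $Y$.**

At each time $s_j$ with $j<8$, bands in $A$ have ends on both sides of $b$. Otherwise no letter of $A$ could lose during the rest of the round, contrary to positivity.

So either some band in $A$ joins the two sides of $b$, or one band in $A$ has two upper ends and another has two lower ends. Close up vertical segments of these one or two bands by disjoint slanted segments across $b$. We get a simple closed curve $c_j$ in $Y$, transverse to the horizontal foliation. It satisfies
$$\min_{x\in A}h_x\le i(c_j,\beta)\le\sum_{x\in A}h_x .$$

After two positive intervals, every height in $A$ is at least twice the former sum. Hence $c_0,c_2,c_4,c_6$ have distinct positive intersection numbers with $\beta$. A disc, an annulus or a pair of pants cannot contain four such curves. This proves Step 1.

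**Step 2: a connectivity property.**

Let $s=s_j$ and $t=s_{j+3}$, where $j\le5$. Form a graph whose vertices are the ends of the time-$s$ bands in $A$. Join two ends if some time-$t$ band in $A$ passes directly from one into the other. We claim that this graph is connected.

The edges are created by the moves whose loser lies in $A$. Such a move joins the two time-$s$ ends that contain the current rightmost ends. By (R2), the winner's end stays rightmost until the next such move. So consecutively created edges share a vertex.

It remains to rule out isolated vertices. Each time-$t$ band in $A$ is a concatenation of at least four strips of time-$s_{j+1}$ bands. Each of these runs over every time-$s$ band in $A$. So every letter of $A$ occurs in the interior of the resulting word, and both of its ends lie on edges. This proves the claim.

**Step 3: progress within a round.**

Work in the universal cover $\mathbb H^2$. Choose nested components $\widetilde N_s$ of the preimages of the sets $N_s$, with stabilizer $H$. A *lifted band* at time $s$ is a lift, lying in $\widetilde N_s$, of a band in $A$. The group $H$ acts freely and transitively on the lifted bands with a given letter.

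A *system* is the $H$-orbit of a complete geodesic. It is *essential* if each of its lines has limit points of $H$ strictly on both sides. A geodesic representing a vertex of $\mathcal C(Y)$ in $\mathbb H^2/H$ gives an essential system. Two systems are *compatible* if no line of one crosses a line of the other.

Say that a line *spans* a lifted band if it crosses every lift of $\alpha$ that runs through that band. Say that a system spans a band if each lifted band with that letter is spanned by one of its lines.

If one lifted band runs over another, then every lift of $\alpha$ through the first also runs through the second. Therefore:

$$\text{a line spanning a lifted band also spans every later one that runs over it.}\tag{3}$$

*Claim.* Suppose $\Lambda$ spans some band in $A$ at time $s_0$. If $\Lambda'$ is essential and compatible with $\Lambda$, then $\Lambda'$ spans every band in $A$ at time $s_5$.

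By (3) and positivity, $\Lambda$ spans every band in $A$ from time $s_1$ on. We may therefore assume $\Lambda'\ne\Lambda$. For each lifted band $\tilde x$ at time $s_1$, choose a line $\gamma(\tilde x)\in\Lambda$ that spans it, and make these choices $H$-equivariantly.

Fix $\gamma'\in\Lambda'$, and colour $\tilde x$ by the side of $\gamma'$ that contains $\gamma(\tilde x)$. Both colours occur, because the $H$-orbit of any point accumulates on both sides of $\gamma'$.

The set $\widetilde N_{s_1}$ is connected, and Step 2 applies at each lift of $b$ in it. Hence some lifted band $\tilde y$ at time $s_4$ runs over two lifted bands $\tilde x_1,\tilde x_2$ of different colours. Every lift of $\alpha$ through $\tilde y$ crosses both $\gamma(\tilde x_1)$ and $\gamma(\tilde x_2)$, and therefore crosses $\gamma'$. So $\gamma'$ spans $\tilde y$. One more positive interval proves the claim.

**Step 4: passing to a later round.**

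Consider a later round with the same support, with alphabet $A'$ and starting time $s_0'$. Choose its lifted components to have the same stabilizer $H$. We show that a system spanning every band in $A$ at time $s_5$ spans some band in $A'$ at time $s_0'$.

Let $U$ be the union of the lifted bands at time $s_5$ and the open segments, in lifts of $b$, along which two of them abut from opposite sides. This set is open and $H$-invariant, and it is connected by Step 2. Define $U'$ in the same way at time $s_0'$.

By Step 1, $H$ contains two hyperbolic elements whose axes cross. The set $U$ contains a bi-infinite path invariant under the first, and $U'$ contains one invariant under the second. These paths have linked endpoints, so they meet.

Thus the open set $U\cap U'$ is nonempty, and it contains a point that lies on no lift of $\beta$. At this point a lifted band of $U'$ runs over a lifted band of $U$. Now apply (3).

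**Step 5: conclusion.**

Let $\Lambda_0$ be the orbit of a lift of $\beta$ that contains a lift of $b$ in the first round's $\widetilde N_{s_0}$. It spans every band in that round's alphabet at time $s_0$. Let $\Lambda_1$ be given by an essential lift of $\beta$ to the $Y$-cover. Let $\Lambda_2$ be given by a non-peripheral simple closed geodesic of $Y$ that does not cross this lift.

Extend $\Lambda_0,\Lambda_1,\Lambda_2$ in any way by essential systems, with consecutive systems compatible. By Steps 3 and 4, $\Lambda_j$ spans a band in the $j$th round, for each $j\le r$. In particular a line of $\Lambda_2$ crosses a lift of $\alpha$. So $\alpha$ cuts $Y$.

Choose an essential lift of $\alpha$ to the $Y$-cover, and a non-peripheral curve of $Y$ that does not cross it. Join the curve of $\Lambda_2$ to this curve by a path in $\mathcal C(Y)$ of length at most $d_Y+2$. Represent the vertices of the path by geodesics, taking arcs orthogonal to the boundary of the convex core. Adjacent vertices then give compatible systems.

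Appending the lift of $\alpha$ gives a sequence $\Lambda_0,\dots,\Lambda_J$ with $J\le d_Y+5$. The system $\Lambda_J$ spans no band, since lifts of $\alpha$ do not cross one another. Hence $r<J$. ∎

### 3.4 Counting runs

Take $q=8(M+5)$. Suppose that $u\ge1$ disjoint $q$-blocks have support $Y$. Lemma 3 gives
$$d_Y\ge u(M+5)-4\ge\max\{u,M+1\}.$$
Divide each phase into intervals of $(10q)^\Delta$ runs and one shorter remainder. Lemma 2 then gives
$$R\le(10q)^\Delta\Big(\Delta+\sum_{Y:\,d_Y>M}d_Y\Big),\tag{4}$$
where the sum is over non-annular domains.

**Lemma 4.** The sum in (4) is at most $(5Mk)^{\xi-1}\big(2k+\Sigma_k(\alpha,\beta)\big)$.

*Proof.* Build a family $\mathcal D$ of non-annular domains, starting with $S$. For each $Z\in\mathcal D$ and each curve $v$ given by (F3), add those components of $Z\setminus v$ that are domains cut by both $\alpha$ and $\beta$.

Every non-annular $Y$ with $d_Y>M$ belongs to $\mathcal D$. Indeed, by (F3), a minimal member of $\mathcal D$ containing $Y$ must equal $Y$.

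Put
$$t_j=\sum_{Z\in\mathcal D,\ \xi(Z)\ge j}(d_Z+1),\qquad\sigma_j=\sum_{\xi(Z)=j}[d_Z]_k .$$
For $j<\xi$, at most $2Mt_{j+1}$ members of $\mathcal D$ have complexity $j$. Since $d_Z+1\le2k+[d_Z]_k$, we obtain
$$t_\xi\le2k+\sigma_\xi,\qquad t_j\le5Mk\,t_{j+1}+\sigma_j .$$
Iterating gives the stated bound for $t_1$. ∎

Since $q$ is absolute and $\Delta=2\xi+2$, inequality (4) and Lemma 4 give $R\le C^\xi k^{\xi-1}(k+\Sigma_k)$. Lemma 1 now proves the upper bound in Theorem C.

## 4. The lower bound in Theorem C

Now write $d_Y=d_Y(\mu,\nu)$. For a proper domain $Y$, put $n_Y=\max\{1,i(\mu,\partial Y)\}$. Put $w_Y=d_Y$ if $Y$ is non-annular, and $w_Y=\log d_Y$ if it is an annulus.

**Lemma 5.** There are absolute constants $k_1,\eta>0$ with the following property. If $d_Y\ge k_1$ and $z$ is a curve cutting $Y$ with $d_Y(z,\nu)\le M$, then $i(\mu,z)\ge n_Ye^{\eta w_Y}$.

*Proof.* Every vertex of $\pi_Y\mu$ is at distance at least $d_Y-2M$ from every vertex of $\pi_Yz$. Realize all curves as geodesics.

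Suppose $Y$ is non-annular. The curves of $\mu$ contribute at least $n_Y/2$ arcs or curves to $Y$. By (F1), each of these meets a fixed component of $z\cap Y$ at least $e^{d_Y/M-3}-1$ times. This suffices.

Suppose $Y$ is an annulus with core $c$. Take crossing lifts $\tilde c,\tilde z$ in $\mathbb H^2$. Let $\tilde c_\pm$ be the next lifts of $c$ that $\tilde z$ crosses on either side of $\tilde c$. The open segment $\sigma\subset\tilde z$ between $\tilde c_-$ and $\tilde c_+$ covers $z$ at most twice.

The lifts of $\mu$ that cross $\tilde c$ form $n_Y$ orbits under the stabilizer of $\tilde c$. In each orbit, at least $d_Y-2M-1$ lines cross $\tilde z$. At most one line of an orbit crosses $\tilde c_+$, because no geodesic crosses $\tilde c$ and two translates of $\tilde c_+$ under this stabilizer. The same holds for $\tilde c_-$.

So at least $d_Y-2M-3$ lines of each orbit cross $\sigma$. Hence $i(\mu,z)\ge n_Y(d_Y-2M-3)/2$, which suffices. ∎

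Let $k\ge k_1$. To each proper domain $Y$ with $d_Y\ge k$, assign the interval
$$J_Y=[\log n_Y,\ \log n_Y+\eta w_Y).$$
Lemma 5, with $z\in\nu$, shows that $J_Y\subset[0,\log i(\mu,\nu)]$.

Suppose two such domains $Y,Z$ overlap. By (F2) we may assume $d_Y(\partial Z,\nu)\le M$. Lemma 5, with $z\in\partial Z$, gives $n_Z\ge n_Ye^{\eta w_Y}$. So $J_Y$ and $J_Z$ are disjoint.

Thus the domains whose intervals contain a given point are pairwise nested or disjoint. There are at most $3\xi$ of them. To see this, extend their boundaries to a pants decomposition. At most $\xi$ of the domains are annuli. Each of the others is determined by the nonempty set of pants curves in its interior. These sets are pairwise nested or disjoint, so there are at most $2\xi-1$ of them.

Integrating gives $\eta\sum w_Y\le3\xi\log i(\mu,\nu)$. Finally, for $k_1$ large, (F1) gives $[d_S]_k\le C\log i(\mu,\nu)$. This proves the lower bound for all $k\ge k_1$, and completes the proof of Theorem C. ∎

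## 5. Teichmüller distance

We need a version of the Choi–Rafi comparison [CR] in which the error is controlled.

**Lemma 6.** In the setting of Theorem A, with $d=d_{\mathcal T}(X,X')$,
$$\tfrac12\log i(\mu,\nu)-CE\le d\le\log i(\mu,\nu)+CE .$$

*Proof.* Cut two distinct simple closed geodesics $a,a'$ on $X$ into segments shorter than $\epsilon/2$. Simple closed geodesics avoid the standard cusp neighbourhoods, so no essential loop shorter than $\epsilon$ meets them. Hence a segment of $a$ meets a segment of $a'$ at most once, and
$$i(a,a')\le9\epsilon^{-2}\ell_X(a)\ell_X(a').\tag{5}$$
The same holds on $X'$. Wolpert's inequality [Wo] says that $\ell_X\le e^{2d}\ell_{X'}$. It follows that $i(\mu,\nu)\le9\epsilon^{-2}L^2e^{2d}$, which is the first inequality.

A marking cuts $S$ into discs and once-punctured discs. In these, simple arcs can be arranged to meet pairwise at most twice. So $i(a,a')\le2\,i(a,\mu)\,i(a',\mu)$. Applying this once for $\mu$ and once for $\nu$ gives
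$$i(a,a')\le4\,i(a,\mu)\,i(\mu,\nu)\,i(a',\nu).\tag{6}$$
By continuity, (5) and (6) extend to measured foliations.

The unit-area quadratic differential of the Teichmüller map gives foliations $F,G$ with
$$i(F,G)=1,\qquad\operatorname{Ext}_X(F)=1,\qquad\operatorname{Ext}_{X'}(G)=e^{-2d}.$$
By the definition of extremal length, $\ell^2\le2\pi|\chi(S)|\operatorname{Ext}\le4\pi\xi\operatorname{Ext}$. So (5) and (6) yield
$$1\le4\,(9L\epsilon^{-2})^2\,4\pi\xi\,e^{-d}\,i(\mu,\nu).$$
This is the second inequality. ∎

**Proof of Theorem A.** The inequalities follow from Theorem C and Lemma 6.

It remains to bound $L$ for shortest markings. Their base curves are chosen greedily, and then shortest transversals are added. By Parlier [P], a finite-area hyperbolic surface with geodesic boundary has a pants decomposition whose curves are no longer than the maximum of its area and its boundary length.

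So if the base curves chosen so far have total length $t$, the next one has length at most $\max\{2t,4\pi\xi\}$. The base therefore has total length at most $C^\xi$. By the standard formulas for pairs of pants, each transversal has length at most $C(C^\xi+\log(2/\epsilon))$. The bound on $E$ follows. ∎

### Arbitrary points

Let $X_1,X_2$ be any points of $\mathcal T(S)$, with shortest markings $\mu_1,\mu_2$. We use the notation of [R, Theorem 6.1]. The set $\Gamma$ consists of the curves that are short on both surfaces, and $\Gamma_i$ consists of those that are short only on $X_i$. The hyperbolic plane $\mathbb H_\gamma$ records the twist and the reciprocal length of $\gamma$.

Let $\Sigma_k^\Gamma$ be $\Sigma_k(\mu_1,\mu_2)$ with the annuli about $\Gamma$ omitted, and put
$$\Theta=\max_{\gamma\in\Gamma}d_{\mathbb H_\gamma}(X_1,X_2)+\max_{i,\ \gamma\in\Gamma_i}\log\frac1{\ell_{X_i}(\gamma)} .$$

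**Corollary D.** For $k\ge2k_0$,
$$\frac1C\Big(\frac{\Sigma_k^\Gamma}{\xi}+\Theta\Big)-O_S(1)\le d_{\mathcal T}(X_1,X_2)\le C^\xi\kappa\,(\Sigma_k^\Gamma+k)+C\Theta+O_S(1).$$
The additive terms $O_S(1)$ depend only on $S$; we do not estimate them.

*Proof.* We follow Rafi's reduction. Minsky's product regions theorem [Mi] says that, on the region where a multicurve is short, $d_{\mathcal T}$ agrees up to $O_S(1)$ with a sup metric. Its factors are the planes $\mathbb H_\gamma$ and the Teichmüller spaces of the complementary components. Together with Wolpert's inequality, this gives $\Theta\le Cd_{\mathcal T}(X_1,X_2)+O_S(1)$.

For each component $Z$ of $S\setminus\Gamma$ with $\xi(Z)\ge1$, project $X_i$ to $\mathcal T(Z)$ and lengthen the curves of $\Gamma_i$ to a fixed length. This gives a point $X_i^Z$ on which the restricted marking $\mu_i^Z$ has length $O_S(1)$. The product regions theorem gives
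$$\Big|d_{\mathcal T}(X_1,X_2)-\max_Zd_{\mathcal T(Z)}(X_1^Z,X_2^Z)\Big|\le C\Theta+O_S(1).$$

Domains cut by $\Gamma$ have $d_Y(\mu_1,\mu_2)\le2M$. For domains in $Z$, restricting the markings lowers $d_Y$ by at most $2M$. Hence
$$\sum_Z\Sigma_k(\mu_1^Z,\mu_2^Z)\le\Sigma_k^\Gamma\le2\sum_Z\Sigma_{k/2}(\mu_1^Z,\mu_2^Z).$$
Now apply Theorem A in each $Z$, and use $\sum_Z\xi(Z)\le\xi$. ∎

## 6. Sharpness: proof of Theorem B

For part 3, let $f$ be the product of the $n$th powers of the twists about all base curves of $\mu$. Then $i(\mu,f\mu)=O_S(n)$, so Lemma 6 gives $d(f)\le\log n+O(1)$. By (F4), $\Sigma_k(f)\ge\xi\log(n-2M)$ for large $n$. Theorem A shows that $d(f)\to\infty$ as $n\to\infty$. This proves part 3.

For parts 1 and 2, we construct mapping classes with many projections just below the threshold. The main point is to keep errors from accumulating over the $\xi$ levels of the construction.

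### 6.1 Nested domains

The base curves of $\mu$ are the edges of the dual graph of its pants decomposition. Order them as $\alpha_1,\dots,\alpha_\xi$ so that the edges of a spanning tree come first and every initial segment spans a connected subgraph.

Let $Y_0$ be the annulus about $c_0=\alpha_1$. For $j\ge1$, let $Y_j$ be the component of $S\setminus\bigcup_{i>j}\alpha_i$ that contains $\alpha_1$. It has complexity $j$, and $\alpha_j\in\partial Y_{j-1}$.

For $j\ge1$ there is a curve $c_j\subset Y_j$ that crosses $\alpha_1$ and $\alpha_j$ and meets each base curve at most twice:

- If $\alpha_j$ is a tree edge, go out and back along the tree path whose extreme edges are $\alpha_1$ and $\alpha_j$.
- Otherwise, go once around the cycle that $\alpha_j$ forms with the tree. If $\alpha_1$ is not on this cycle, add an excursion along the tree across $\alpha_1$ and back.

In both cases, make each U-turn along an essential arc of a pair of pants.

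Using (F4), modify $c_j$ by twists about base curves so that $d_{\alpha_i}(c_j,\mu)\le C$ for all $i$. Every other domain is cut by a base curve. So (F1) gives
$$d_W(c_j,\mu)\le C\quad\text{for all domains }W.\tag{7}$$
Since $c_j$ crosses $\partial Y_{j-1}$, a comparison of complexities shows that $c_j$ and $Y_{j-1}$ together fill $Y_j$.

### 6.2 The mapping class

Fix integers $m'\ge m\ge1$, and an integer $\tau$ larger than a suitable absolute constant. Put $m_j=m$ for $j<\xi$ and $m_\xi=m'$. Define
$$f_0=T_{c_0}^\tau,\qquad f_j=(f_{j-1}T_{c_j}^\tau)^{m_j}f_{j-1}B_j,\qquad f=f_\xi .$$
Here $B_j$ is a multitwist about $\partial Y_j$. Using (F4), we choose it so that $d_\delta(\mu,f_j\mu)\le C$ for all $\delta\in\partial Y_j$. The class $f_j$ is supported in $Y_j$, so (F4) gives
$$d_W(\mu,f_j\mu)\le C\quad\text{for all }W\ne Y_0\text{ disjoint from }Y_j.\tag{8}$$

Expand $f=g_1\cdots g_n$, absorbing each $B_j$ into the factor before it. Then $n\ge m'm^{\xi-1}$, and the factors alternate between two types.

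- For odd $s$, the factor $g_s$ is a multitwist about base curves, with exponent $\tau$ on $c_0$. Put $c(s)=c_0$.
- For even $s$, we have $g_s=T_{c_j}^\tau$ for some $j\ge1$. Put $c(s)=c_j$.

Let $\phi_s=g_1\cdots g_s$, $\mu_s=\phi_s\mu$ and $\gamma_s=\phi_{s-1}c(s)=\phi_sc(s)$. Consecutive curves $\gamma_s$ cross. By (7),
$$d_W(\gamma_s,\mu_{s-1})\le C\quad\text{and}\quad d_W(\gamma_s,\mu_s)\le C\quad\text{for all }W.\tag{9}$$

Put $\gamma_0=\mu_0$ and $\gamma_{n+1}=\mu_n$. We claim that for $r<s<t$, both $\gamma_r$ and $\gamma_t$ cross $\gamma_s$, and
$$|d_{\gamma_s}(\gamma_r,\gamma_t)-\tau|\le C.\tag{10}$$

This is a standard local-to-global argument; compare [CLM]. For $r=s-1$ and $t=s+1$, it follows from (9) and (F4).

Next we show, by induction on $s-r$, that $\gamma_r$ crosses $\gamma_s$ and $d_{\gamma_s}(\gamma_r,\gamma_{s-1})\le M$. This is clear for $r=s-1$. For $r<s-1$, the inductive hypothesis gives $d_{\gamma_{s-1}}(\gamma_r,\gamma_s)\ge\tau-C-M>M$. Then (F1) and (F2) complete the induction. The symmetric statement for $t$ proves (10).

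### 6.3 All other projections are small

A *node of level $j$* is the interval of indices $V=[a,b]$ that comes from one occurrence of $f_j$ in the expansion. Its domain is $D_V=\phi_{a-1}Y_j$. For $j\ge1$, the node consists of $m_j+1$ *children* of level $j-1$, alternating with $m_j$ even indices that we call its *separators*.

By §6.1 and induction on the level, the following holds.

**(N)** The curves $\gamma_s$ with $s\in V$ fill $D_V$. If a separator $s$ of $V$ is adjacent to a child $V'$, then $\gamma_s$ crosses $\partial D_{V'}$, and $\gamma_s$ and $D_{V'}$ together fill $D_V$.

**Lemma 7.** There is an absolute constant $C_1$ with the following properties. First, $d_S(\mu,f\mu)\le C_1m'$. Second, $d_W(\mu,f\mu)\le C_1m$ for every proper domain $W$ that is not an annulus about one of $\gamma_1,\dots,\gamma_n$.

*Proof.* Let $W$ be any domain other than these annuli. Let $J^0$ be the set of $s\in[1,n]$ for which $\gamma_s$ does not cut $W$. Let $J^1$ be the set of $s$ for which $\gamma_s$ is a non-peripheral curve in $W$.

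By (10) and (F1), a curve disjoint from $\gamma_r$ and $\gamma_t$ is also disjoint from $\gamma_s$ whenever $r<s<t$. Apply this to the curves in $W$ and to $\partial W$. It shows that $J^0$ and $J^1$ are intervals.

*The projection to $W$ moves a bounded amount across $J^0$.* Let $V=[a,b]$ be a maximal node contained in $J^0$, and let $j$ be its level. It is not the whole interval $[1,n]$, whose curves fill $S$. So it is adjacent to a separator of its parent. That separator is not in $J^0$, since otherwise (N) would put the whole parent in $J^0$.

So every maximal node contains an endpoint of $J^0$. Each odd index is a node of level zero. Hence $J^0$ consists of at most two maximal nodes and at most three even indices. Each of these even indices moves the projection by at most $M$, by (F4).

For the node $V$ we have $\phi_{a-1}^{-1}\phi_b=f_jB$, where $B$ is the product of the boundary multitwists of those ancestors of $V$ that end at $b$. The domain $W'=\phi_{a-1}^{-1}W$ is disjoint from $Y_j$ and differs from $Y_0$. So (8) gives $d_{W'}(\mu,f_j\mu)\le C$.

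By the maximality of $V$, the domain $W'$ is not an annulus about a curve twisted by $B$. So either a base curve common to $\mu$ and $B\mu$ cuts $W'$, or (F4) applies to $B$. In both cases $d_{W'}(\mu,B\mu)\le2M$. Since $f_j$ fixes $W'$, we conclude that $d_W(\mu_{a-1},\mu_b)\le C$.

*Reduction to $J^1$.* Consider the sequence consisting of $\mu_0$, then the curves $\gamma_s$ with $s\notin J^0$, then $\mu_n$. By (9) and the bound just proved, consecutive terms are at distance at most $C$ in $\mathcal C(W)$.

If $s\notin J^0\cup J^1$, the annulus about $\gamma_s$ overlaps $W$. By (10), $d_{\gamma_s}(\mu_0,\mu_n)>2M$. So (F2) puts $\pi_W\gamma_s$ within $M$ of either $\pi_W\mu_0$ or $\pi_W\mu_n$. It follows that
$$d_W(\mu_0,\mu_n)\le C+\operatorname{diam}\pi_W\{\gamma_s:s\in J^1\}.$$

*The diameter over $J^1$.* We may assume $|J^1|\ge2$. Let $V$ be the smallest node containing $J^1$. If a child $V'$ meets $J^1$, then $J^1$ contains a separator of $V$ adjacent to $V'$. By (N), $\partial D_{V'}$ therefore cuts $W$. The curves of $V'$ are disjoint from $\partial D_{V'}$, so together they project to a set of diameter at most $C$.

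Hence the diameter over $J^1$ is at most $C$ times the number of children of $V$ that meet $J^1$. This number is at most $m+1$ unless $V=[1,n]$, and it is always at most $m'+1$. If $V=[1,n]$ and three children meet $J^1$, then $J^1$ contains a whole child and an adjacent separator. By (N), this forces $W=S$. ∎

### 6.4 Conclusion

Take $\tau=\lfloor k/2\rfloor$ and $m=\lfloor k/(2C_1)\rfloor$, with $k_0$ large. By (10), the curves $\gamma_1,\dots,\gamma_n$ are distinct and satisfy
$$k_1\le k/4\le d_{\gamma_s}(\mu,f\mu)<k .$$
Together with Lemma 7, this shows that only $S$ can contribute to $\Sigma_k(f)$. So $\Sigma_k(f)\le C_1m'$, and $\Sigma_k(f)=0$ when $m'=m$.

On the other hand, apply §4 with threshold $k_1$, and then Lemma 6. This gives
$$d(f)\ge\frac{n\log(k/4)}{C\xi}-CE\ge C^{-\xi}\kappa\,m'-CE .$$
Letting $m'\to\infty$ proves part 1, and taking $m'=m$ proves part 2. The constant $C$ is unaffected by increasing $k_0$, so we may take $k_0\ge2C$. ∎
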